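\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newenvironment{proof}{\noindent\textbf{Proof.}}{\hfill$\blacksquare$\bigskip}
\newcommand{\items}{\mathcal{M}}

\title{The inversion paradox, from two small examples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A fairness notion suffers from the inversion paradox if it can force an agent to lose value when entitlement is transferred to her. Feige showed that, for indivisible goods and additive valuations, this happens under the weighted maximin share, maximum weighted Nash social welfare, competitive equilibrium and weighted envy-freeness. His proof constructs a separate example for each of the four notions.

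We give a simpler proof with two examples. In one, the first three notions all reduce to letting the agents pick an item in order of entitlement. In the other, weighted envy-freeness reduces to finding two small integers with a given ratio. No single example covers all four notions. A variant of the second example also gives both of Feige's inversions for a divisible homogeneous good.
\end{abstract}

\section{Introduction}

We study the division of a set $\items$ of goods among $n$ agents with possibly unequal entitlements. The set $\items$ consists either of $m$ indivisible items or of one divisible homogeneous good. An allocation $A=(A_1,\ldots,A_n)$ distributes all of $\items$, and a fairness notion declares some allocations (perhaps none) to be {\em acceptable}.

Here is an illustration. Ann, Beth and Carl hold $5$, $10$ and $9$ shares of an estate that consists of a piano, a blue vase and a green vase. Each of them picks one item, with larger shareholders going first. Everyone likes the piano best. Ann and Beth slightly prefer the blue vase to the green one, and Carl has the opposite taste. So Beth takes the piano, Carl takes the green vase, and Ann gets the blue one. Now let Beth first give two of her shares to Ann. Then Carl takes the piano, Beth takes the blue vase, and Ann is left with the green one. The gift has harmed her.

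One might blame the picking procedure. We shall see, however, that three quite different fairness notions accept no other outcome for this estate.

\subsection{Entitlements and valuation functions}

Agent $i$ has an entitlement $b_i>0$, where $\sum_i b_i=1$, and a non-decreasing valuation $v_i$ with $v_i(\emptyset)=0<v_i(\items)$. A valuation over indivisible items is {\em additive} if the value of a bundle is the sum of the values of its items. For the divisible good, value depends only on the amount received.

\subsection{Monotonicity}

Write $b^+>_i b$ if $b^+_i>b_i$ and $b^+_j\le b_j$ for all $j\ne i$. The following definition and theorem are due to Feige~\cite{Fei23}. The six notions named in the theorem are recalled in Section~\ref{sec:notions}.

\begin{definition}
An {\em inversion} for a fairness notion consists of goods, valuations and entitlement vectors $b^+>_i b$ with two properties. Acceptable allocations exist under both vectors, and $v_i(A^+_i)<v_i(A_i)$ whenever $A$ is acceptable under $b$ and $A^+$ is acceptable under $b^+$. A notion {\em suffers} from the inversion paradox if it has an inversion, and is {\em immune} otherwise.
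\end{definition}

\begin{theorem}\label{thm:main}
The six notions are classified as follows.
\begin{enumerate}
\item For indivisible goods, WMMS, MWNSW, CE and WEF have inversions in which all valuations are additive.
\item For a divisible homogeneous good, WEF and MWNSW have inversions, while WMMS and CE are immune.
\item Prop and APS are immune in both settings.
\end{enumerate}
\end{theorem}

Part~1 is the main result, and we prove it with two examples in place of four. For part~2 we use one example in place of two. In each example there are three agents, agents~1 and~2 have the same valuation, and agent~2 transfers entitlement to agent~1.

\subsection{Related work}

The proof of part~1 in~\cite[Section~4.1]{Fei23} is the only earlier one known to us. Its four examples work by four different mechanisms. In particular, the WMMS example requires six share values, obtained by optimizing over partitions of four items. Our proof gets all its shares from one maximin computation, in which only singleton bundles matter.

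We borrow two ideas from that proof. Its CE example already changes the order in which two agents pick. Its WEF example, which has five items, already contains two agents with the same valuation. What we add is a choice of values for which the first idea also settles WMMS and MWNSW, and a smaller use of the second idea that carries over to a divisible good. The short immunity arguments (Propositions~\ref{pro:proper} and~\ref{pro:immune}) are essentially Feige's, and are included to make the classification self-contained. The use of step functions for the divisible good is also his.

Segal-Halevi~\cite{Seg20} constructs competitive equilibria by attaching prices to picking sequences, and the prices that we use appear in his treatment of three items. Chakraborty, Schmidt-Kraepelin and Suksompong~\cite{CSS21} show that, with three agents, several standard picking sequences can harm an agent whose weight increases. They also show that MWNSW never does so if the ratios among the other weights stay fixed.

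\subsection{Outline}

Section~\ref{sec:notions} contains the definitions, and Section~\ref{sec:monotone} proves Theorem~\ref{thm:main}. The whole proof of part~1 is in Section~\ref{sec:indivisible}. Section~\ref{sec:discussion} and the appendix, on which the theorem does not depend, show that neither the number nor the sizes of its examples can be reduced.

\section{The fairness notions}\label{sec:notions}

\paragraph{Share based notions.} These accept an allocation if the value of each agent reaches her share. The {\em proportional share} (Prop) of agent $i$ is $b_iv_i(\items)$. Her {\em anyprice share} (APS)~\cite{BEF21} is the value that she can guarantee to buy with budget $b_i$ when an adversary sets non-negative prices that total~$1$. Both are {\em proper} shares: they depend only on $v_i$ and $b_i$, and are non-decreasing in $b_i$. Her {\em weighted maximin share} (WMMS)~\cite{FGH19} is $b_i\lambda_i$, where
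\[
\lambda_i=\sup_{P}\ \min_j\ \frac{v_i(P_j)}{b_j}
\]
and $P$ ranges over all allocations.

\paragraph{Comparison based notions.} An allocation is {\em weighted envy-free} (WEF) \cite{RP98} if $v_i(A_i)/b_i\ge v_i(A_j)/b_j$ for all $i,j$. When this inequality fails, we say that $i$ envies $j$.

\paragraph{Optimization based notions.} {\em Maximum weighted Nash social welfare} (MWNSW) \cite{CISZ21} accepts the maximizers of $\prod_i v_i(A_i)^{b_i}$. The maximum is positive in our examples, so conventions for a zero maximum play no role.

\paragraph{Equilibrium based notions.} An allocation is a {\em competitive equilibrium} (CE) \cite{BNT21} if, for some non-negative item prices, each $A_i$ maximizes $v_i$ among the bundles that cost at most $b_i$. Budgets need not be exhausted. The divisible good is priced linearly.

\medskip

WMMS, WEF, MWNSW and CE are unaffected when all entitlements are multiplied by the same positive constant. For these notions we may therefore use unnormalized entitlements, which we call {\em weights}.

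\section{Monotonicity}\label{sec:monotone}

We first dispose of part~3 of the theorem.

\begin{proposition}\label{pro:proper}
Proper shares are immune to the inversion paradox.
\end{proposition}

\begin{proof}
Suppose that there is an inversion, and let $A$ and $A^+$ be acceptable under $b$ and $b^+$ respectively. Then $v_i(A_i)>v_i(A_i^+)$, so $A_i$ meets the new share of agent $i$. No other share has increased. Hence $A$ is acceptable under both vectors, which is impossible in an inversion.
\end{proof}

\subsection{Indivisible goods}\label{sec:indivisible}

In the {\em serial allocation}, each agent picks her favorite remaining item, in decreasing order of weight.

\begin{proposition}\label{pro:serial}
Let three additive agents have weights $x>y>z$ with $x\le 2z$, and let $r<1$ be so close to~$1$ that
\begin{equation}\label{eq:r}
r\ge z/y \qquad\text{and}\qquad 2^xr^z>2^y .
\end{equation}
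Suppose that there are three items, and that every agent values $e_1$ at $2$ and the other two items at $1$ and $r$, in either order. Then under each of WMMS, MWNSW and CE, the serial allocation is the unique acceptable allocation.
\end{proposition}

\begin{proof}
Call the agents of weights $x,y,z$ first, second and third. The serial allocation $S$ is characterized by three conditions:
\begin{enumerate}
\item[(a)] every agent gets one item;
\item[(b)] the first agent gets $e_1$;
\item[(c)] the second agent gets value $1$.
\end{enumerate}

{\em WMMS.} Every agent has $\lambda_i=1/y$. Indeed, assigning her values $2,1,r$ to the weights $x,y,z$ achieves $\min\{2/x,\,1/y,\,r/z\}=1/y$. To do better, all parts would have to be singletons and two of them would need value above~$1$, which is impossible. So the three shares are
\[
x/y\in(1,2],\qquad 1,\qquad z/y\in(0,r].
\]
They are met exactly when (a), (b) and (c) hold.

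{\em MWNSW.} The weighted product of $S$ is at least $2^xr^z$. For any other allocation, consider the earliest condition that fails. If it is (a), the product is $0$. If it is (b), the product is at most $2^y$. If it is (c), the product is at most $2^xr^y$. All three bounds are below $2^xr^z$.

{\em CE.} Price each item at the weight of its owner in $S$. Any two items cost more than $2z\ge x$, and the single items that an agent can afford are those available at her turn. So $S$ is a CE. Conversely, take any CE. If (a) fails, one agent holds nothing and another holds at least two items. One of these costs at most $x/2\le z$, so the empty-handed agent can afford it, a contradiction. Thus (a) holds. Each agent can afford the item of every agent of smaller weight, and this forces (b) and then (c).
\end{proof}

\begin{proposition}\label{pro:three}
With additive valuations, WMMS, MWNSW and CE have a common inversion.
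\end{proposition}

\begin{proof}
Take the estate from the introduction:
\[
\begin{array}{c|ccc|cc}
 & e_1 & e_2 & e_3 & \text{weight before} & \text{weight after}\\ \hline
\text{agent 1} & 2 & 1 & r & 5 & 7\\
\text{agent 2} & 2 & 1 & r & 10 & 8\\
\text{agent 3} & 2 & r & 1 & 9 & 9
\end{array}
\]
For $r$ close to $1$ (say $r=0.99$), Proposition~\ref{pro:serial} applies to both weight vectors. Before the transfer the picking order is $2,3,1$, and agent~1 gets $e_2$. After it the order is $3,2,1$, and she gets $e_3$. Her value drops from $1$ to $r$.
\end{proof}

\begin{proposition}\label{pro:WEF}
With additive valuations, WEF has an inversion.
\end{proposition}

\begin{proof}
In the following instance, agent~2 transfers $1/30$ to agent~1.
\[
\begin{array}{c|cccc|cc}
 & e_1 & e_2 & e_3 & e_4 & b & b^+\\ \hline
\text{agent 1} & 1 & 2 & 2 & 0 & 3/10 & 2/6\\
\text{agent 2} & 1 & 2 & 2 & 0 & 2/10 & 1/6\\
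\text{agent 3} & 0 & 0 & 0 & 1 & 5/10 & 3/6
\end{array}
\]
Write $v=v_1=v_2$. In a WEF allocation, agents~1 and~2 do not envy each other, so their values are proportional to their entitlements. These values are not zero, or both would envy agent~3. They are therefore positive integers with sum at most~$5$, in ratio $3:2$ under $b$ and in ratio $2:1$ under $b^+$. So agent~1 gets value $3$ under $b$ and value $2$ under $b^+$.

For existence, take $(\{e_1,e_2\},\{e_3\},\{e_4\})$ under $b$ and $(\{e_2\},\{e_1\},\{e_3,e_4\})$ under $b^+$. The bundles have $v$-values $(3,2,0)$ and $(2,1,2)$ respectively, so agents~1 and~2 envy nobody. Agent~3 holds the only item that she values.
\end{proof}

This completes the proof of part~1.

\subsection{Divisible homogeneous good}

\begin{proposition}\label{pro:immune}
For a divisible homogeneous good, CE and WMMS are immune.
\end{proposition}

\begin{proof}
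Let $b^+>_i b$. Dividing the good in proportion to the entitlements is always a CE, at price~$1$. As $v_i(b_i^+)\ge v_i(b_i)$, CE is immune.

The WMMS of agent $i$ is at least as large under $b^+$ as under $b$, because no ratio $b_i/b_j$ decreases. Let $A$ and $A^+$ be acceptable under $b$ and $b^+$, with $v_i(A_i^+)<v_i(A_i)$. In $A$, shrink the piece of agent $i$ to the size of $A_i^+$ and give the surplus to someone else. The result is acceptable under $b$ and gives agent $i$ the same value as $A^+$ does. So there is no inversion.
\end{proof}

\begin{proposition}\label{pro:divisible}
For a divisible homogeneous good, WEF and MWNSW have a common inversion.
\end{proposition}

\begin{proof}
Keep the entitlements of Proposition~\ref{pro:WEF}, that is, weights $(3,2,5)$ for $b$ and $(2,1,3)$ for $b^+$. Measure the good so that its total size is $10$, and let
\[
v_1(t)=v_2(t)=v(t)=\min\{\lfloor t\rfloor,3\},\qquad
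v_3(t)=\begin{cases}0 & t<5,\\ 3 & 5\le t<7,\\ 5 & t\ge 7.\end{cases}
\]
We show that both notions give agent~1 value $3$ under $b$ and value $2$ under $b^+$. Let $A=(3,2,5)$ and $A^+=(2,1,7)$.

{\em WEF.} As before, the values of agents~1 and~2 are proportional to their entitlements. They are not zero, since agent~3 would then hold more than $8$ units and be envied. Being positive integers no larger than $3$, they equal $(3,2)$ under $b$ and $(2,1)$ under $b^+$. The allocations $A$ and $A^+$ are WEF under $b$ and $b^+$ respectively: their pieces have $v$-values $(3,2,3)$ and $(2,1,3)$, and agent~3 values only her own piece.

{\em MWNSW.} A positive product requires that agent~3 get value $3$ or $5$. This leaves at most $5$ or at most $3$ units to the others. As agent~1 has larger weight than agent~2, the unique best vectors of values in these two cases are $(3,2,3)$ and $(2,1,5)$, attained by $A$ and $A^+$. The former wins under $b$ and the latter under $b^+$, since
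\[
3^3\cdot2^2\cdot3^5=26244>25000=2^3\cdot 5^5,
\qquad
3^2\cdot 2\cdot 3^3=486<500=2^2\cdot 5^3 .
\]
\end{proof}

Theorem~\ref{thm:main} is now proved. Table~\ref{tab:summary} records where each case is handled.

\begin{table}[hbt!]
\centering
\begin{tabular}{|c||c|c|}
\hline
Fairness notion & Indivisible goods & Divisible homogeneous good\\
\hline\hline
Prop, APS & immune (\ref{pro:proper}) & immune (\ref{pro:proper})\\
\hline
WMMS, CE & suffers (\ref{pro:three}) & immune (\ref{pro:immune})\\
\hline
MWNSW & suffers (\ref{pro:three}) & suffers (\ref{pro:divisible})\\
WEF & suffers (\ref{pro:WEF}) & suffers (\ref{pro:divisible})\\
\hline
\end{tabular}
\caption{The inversion paradox. Numbers refer to propositions.}
\label{tab:summary}
\end{table}

\section{Discussion}\label{sec:discussion}

\subsection{Why two examples are needed}

For additive valuations we have the standard implications
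\begin{equation}\label{eq:chain}
\text{WEF}\ \Longrightarrow\ \text{Prop}\ \Longrightarrow\ \text{WMMS}.
\end{equation}
The first follows by summing $b_jv_i(A_i)\ge b_iv_i(A_j)$ over $j$. The second holds because $\min_j v_i(P_j)/b_j\le\sum_j v_i(P_j)=v_i(\items)$.

\begin{proposition}
With additive valuations, WEF and WMMS have no common inversion.
\end{proposition}

\begin{proof}
In an inversion for WEF, let $A$ and $A^+$ be WEF under $b$ and $b^+$. By~\eqref{eq:chain} they satisfy Prop under these vectors. As in the proof of Proposition~\ref{pro:proper}, $A$ then satisfies Prop under both vectors. So it satisfies WMMS under both, and the example is not an inversion for WMMS.
\end{proof}

\subsection{Restricted instances}

The same proofs give two further conclusions. First, Proposition~\ref{pro:three} works with weights $(N-4,N+1,N)$ and $(N-2,N-1,N)$ for every $N\ge 9$, with $r$ chosen to satisfy~\eqref{eq:r}. So the common inversion occurs arbitrarily close to equal entitlements. Second, in Proposition~\ref{pro:WEF} we may split each of $e_2$ and $e_3$ into two items of $v$-value~$1$. So WEF has an inversion even for {\em binary} additive valuations, in which every item has value $0$ or $1$. Our first example does not adapt in this way.

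\begin{question}
Which of WMMS, MWNSW and CE have inversions with binary additive valuations?
\end{question}

\appendix

\section{Minimum sizes of inversions}

The two examples of Section~\ref{sec:indivisible} match the following bounds.

\begin{proposition}
For indivisible goods and additive valuations, an inversion for WMMS has $n\ge3$ and $m\ge3$, and an inversion for WEF has $n\ge 3$ and $m\ge4$.
\end{proposition}

\begin{proof}
For $n=2$, WMMS is a proper share and WEF coincides with Prop, so the argument of Proposition~\ref{pro:proper} applies. For $m<n$, WMMS accepts every allocation, because all shares are zero, and by~\eqref{eq:chain} WEF accepts none. It remains to exclude $m=n$ for WEF.

In that case, let $A$ and $A^+$ be WEF under $b$ and $b^+$, where $b^+>_1b$. Both allocations give every agent one item of positive value. Renumber the agents other than agent~1 so that $A^+_j=A_{j+1}$ along a cycle $1,\ldots,k$, with indices modulo $k$. Agent $j$ does not envy $j-1$ in $A^+$, and does not envy $j+1$ in $A$. Hence
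\[
\frac{b^+_j}{b^+_{j-1}}\ \le\ \frac{v_j(A_j^+)}{v_j(A_j)}\ \le\ \frac{b_{j+1}}{b_j}.
\]
Each outer term has product $1$ around the cycle, so equality holds throughout. It follows that $b_j^+=c\,b_{j+1}$ for a constant $c$. No agent outside the cycle gained entitlement, so summing over the cycle gives $c\ge1$. For $2\le j\le k$ we get $b_{j+1}\le b_j^+\le b_j$, and thus $b_1\le b_2$. Therefore $v_1(A_1^+)/v_1(A_1)=b_2/b_1\ge1$, and there is no inversion.
\end{proof}

\end{document}
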